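\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Hom}{\operatorname{Hom}\nolimits}
\newcommand{\End}{\operatorname{End}\nolimits}
\newcommand{\Ext}{\operatorname{Ext}\nolimits}
\newcommand{\add}{\operatorname{add}\nolimits}
\newcommand{\rank}{\operatorname{rank}\nolimits}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\U}{\overline{U}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{defin}[lem]{Definition}
\newtheorem{example}[lem]{Example}

\begin{document}

\title{Denominators of cluster variables via Calabi--Yau duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be a cluster-tilting object in the cluster category of an acyclic
quiver. We give a short proof that the denominators of all cluster variables,
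with respect to the corresponding initial cluster, are given by dimension
vectors over the endomorphism algebra of $T$ if and only if each
indecomposable summand of $T$ has one-dimensional endomorphism algebra.
This recovers the main results of Buan, Marsh and Reiten on denominators, and
proves the conjecture they made for arbitrary acyclic quivers.
\end{abstract}

\maketitle

\section*{Introduction}

A cluster variable in a cluster algebra is a Laurent polynomial in the
elements of any chosen cluster \cite{fz1}. For the cluster algebra of an
acyclic quiver, the cluster variables are indexed by the exceptional
indecomposable objects of the cluster category $\C$ of \cite{bmrrt}, and the
clusters by the cluster-tilting objects \cite{bmrt,ck}. When the chosen
cluster has an acyclic quiver, the same papers identify the exponents in the
denominators with dimension vectors of modules.

Buan, Marsh and Reiten \cite{bmr} studied this description for an arbitrary
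cluster, corresponding to a cluster-tilting object
$\tau T=\amalg_i\tau T_i$. They proved that it can only be valid if
$\End_{\C}(T_i)\simeq k$ for all $i$. They proved that it is valid if $T$ has
no regular summand, and also if the quiver is tame and
$\End_{\C}(T_i)\simeq k$ for all $i$. They conjectured that tameness is not
needed. Their method is to reduce the question to a numerical property of the
$T_i$, called exchange compatibility, and then to check this property using
module theory. In the tame case the check is a long analysis of maps and
tilting modules in tubes.

Dupont \cite{dupont} gave a shorter version of the reduction, but did not
treat the question of which objects are exchange compatible. Buan and Marsh
\cite{bm} went on to compute all denominators in the tame case, and Yurikusa
\cite{yurikusa} obtained analogous criteria for triangulated surfaces by means
of intersection numbers.

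Here we show that an exceptional indecomposable object $N$ is exchange
compatible if and only if $\End_{\C}(N)\simeq k$. Each implication follows in
a few lines from the $2$-Calabi--Yau property, by looking at endomorphisms of
$\tau N$ which factor through a member of an exchange pair. No distinction is
made between regular and non-regular objects, or between tame and wild
quivers. We obtain the main results of \cite{bmr} together with the
conjecture, which to our knowledge was open for wild quivers.

The new arguments are the proofs of Propositions~\ref{p:sufficient}
and~\ref{p:necessary}. The notion of exchange compatibility and the reduction
to it are due to \cite{bmr}, and we present the reduction in the form given to
it in \cite{dupont}. We include all proofs, so that no result of either paper
is assumed.

\section{Background and main results}\label{s:background}

Throughout, $k$ is an algebraically closed field, $D=\Hom_k(-,k)$, and $H=kQ$
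is the path algebra of a finite connected acyclic quiver $Q$ with $n$
vertices. We write $\D$ for the bounded derived category of finite dimensional
$H$-modules, $\C=\D/\tau^{-1}[1]$ for the cluster category, and $\A$ for the
coefficient-free cluster algebra of $Q$. Unless indicated otherwise, $\Hom$,
$\End$ and $\Ext^1$ are taken in $\C$.

By \cite{keller} and \cite[\S1]{bmrrt}, $\C$ is a Hom-finite Krull--Schmidt
triangulated category in which $\tau\simeq[1]$. It is \emph{$2$-Calabi--Yau},
that is, there are isomorphisms
\begin{equation}\label{e:cy}
\Ext^1(X,Y)\simeq D\Ext^1(Y,X),
\end{equation}
natural in $X$ and $Y$. An object $X$ is \emph{exceptional} if
$\Ext^1(X,X)=0$; for a module this is equivalent to $\Ext^1_H(X,X)=0$.
A \emph{cluster-tilting object} is an exceptional direct sum of $n$ pairwise
non-isomorphic indecomposable objects. We need two standard results.

\begin{thm}[{\cite[\S3, 5.1, \S6, 7.5]{bmrrt}}]\label{t:exchange}
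\leavevmode
\begin{itemize}
\item[(a)] Let $\U\amalg M$ be cluster-tilting, with $M$ indecomposable. Up to
isomorphism, there is a unique indecomposable $M^{\ast}\not\simeq M$ such that
$\U\amalg M^{\ast}$ is cluster-tilting. There are non-split triangles
\[
M^{\ast}\to B\to M\xrightarrow{h}M^{\ast}[1],\qquad
M\to B'\to M^{\ast}\xrightarrow{h'}M[1]
\]
with $B$ and $B'$ in $\add\U$. One calls $(M,M^{\ast})$ an \emph{exchange
pair}, and the replacement of $M$ by $M^{\ast}$ an \emph{exchange}.
\item[(b)] Exceptional indecomposable objects $M,M^{\ast}$ form an exchange
pair if and only if $\dim\Ext^1(M,M^{\ast})=1$.
\item[(c)] Each exceptional indecomposable object is a summand of a
cluster-tilting object, and any two cluster-tilting objects are linked by a
finite sequence of exchanges.
\end{itemize}
\end{thm}

Whenever an exchange pair is considered, $\U,B,B',h,h'$ have the meaning given
in (a). By (b) and \eqref{e:cy}, $h$ spans $\Ext^1(M,M^{\ast})$ and $h'$ spans
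$\Ext^1(M^{\ast},M)$.

\begin{thm}[\cite{ck,bmrt} and {\cite[\S6]{mutation}}]\label{t:bijection}
There is a bijection $M\mapsto x_M$ from the isomorphism classes of
exceptional indecomposable objects of $\C$ to the cluster variables of $\A$,
under which cluster-tilting objects correspond to clusters and exchanges to
mutations. Set $x_0=1$ and $x_{X\amalg Y}=x_Xx_Y$. Then, for each exchange
pair,
\begin{equation}\label{e:relation}
x_Mx_{M^{\ast}}=x_B+x_{B'},
\end{equation}
and $B$ and $B'$ have no indecomposable summand in common.
\end{thm}

Now fix a cluster-tilting object $T=\amalg_{i=1}^nT_i$, and take the elements
$y_i=x_{\tau T_i}$ as the initial cluster. By the Laurent phenomenon
\cite[3.1]{fz1}, a cluster variable $x$ has a unique \emph{reduced form}
\[
x=f\Big/\prod_{i=1}^n y_i^{d_i(x)},
\]
where $d_i(x)\in\mathbb Z$ and $f\in\mathbb Z[y_1,\dots,y_n]$ is not divisible
by any $y_i$. Let $e_i$ be the point with $y_i=0$ and $y_j=1$ for $j\neq i$.
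As in \cite{bmrt}, a polynomial $f$ satisfies the \emph{positivity condition}
if $f(e_i)>0$ for all $i$.

\begin{defin}[{\cite[1.4]{bmr}}]
The cluster variable $x_M$ has a \emph{$T$-denominator} if it is one of the
$y_i$, or if
$x_M=f/\prod_i y_i^{\dim\Hom(T_i,M)}$
for a polynomial $f$ satisfying the positivity condition.
\end{defin}

Our main result deals with one exponent at a time.

\begin{thm}\label{t:main}
For each $i$, the following are equivalent:
\begin{itemize}
\item[(a)] $\End(T_i)\simeq k$.
\item[(b)] $d_i(x_M)=\dim\Hom(T_i,M)$ for every exceptional indecomposable
object $M\not\simeq\tau T_i$.
\end{itemize}
Moreover, all cluster variables of $\A$ have a $T$-denominator if and only if
$\End(T_i)\simeq k$ for all $i$.
\end{thm}

This is proved at the end of Section~\ref{s:exponents}. The last assertion
consists of \cite[Theorem 1.5(b)]{bmr} and its conjectured converse. The other
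main results of that paper, namely Theorem~1.5(a), Theorem~1.6 and
Corollary~1.7, are the three parts of the following corollary, which we deduce
in Section~\ref{s:end}.

\begin{cor}\label{c:main}
\leavevmode
\begin{itemize}
\item[(a)] If $T$ has no regular indecomposable summand, then all cluster
variables have a $T$-denominator.
\item[(b)] For $H$ tame, the following are equivalent:
\begin{itemize}
\item[(i)] all cluster variables have a $T$-denominator;
\item[(ii)] no $T_i$ is a module of quasilength $r-1$ in a tube of rank $r$;
\item[(iii)] $\End(T_i)\simeq k$ for all $i$.
\end{itemize}
\item[(c)] All cluster variables have a $T$-denominator for all choices of $T$
if and only if $Q$ is Dynkin or $n=2$.
\end{itemize}
\end{cor}

\section{Exchange compatible objects}\label{s:compatible}

In this section we determine the exchange compatible objects. We fix an
exceptional indecomposable object $N$, and abbreviate $\dim\Hom(N,Y)$ to
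$\langle N,Y\rangle$.

\begin{defin}[{\cite[2.1]{bmr}}]
The object $N$ is \emph{exchange compatible} if
\begin{equation}\label{e:compatible}
\langle N,M\rangle+\langle N,M^{\ast}\rangle
=\max(\langle N,B\rangle,\langle N,B'\rangle)
\end{equation}
for each exchange pair with $M\not\simeq N[1]\not\simeq M^{\ast}$.
\end{defin}

For an exchange pair and an object $Z$, denote by
\[
h_Z\colon\Hom(Z,M)\to\Hom(Z,M^{\ast}[1]),\qquad
h'_Z\colon\Hom(Z,M^{\ast})\to\Hom(Z,M[1])
\]
the maps given by composition with $h$ and $h'$. We begin with two
observations. The first is a form of \cite[2.3]{bmr}, and the second is in the
spirit of the duality used by Palu in \cite[\S3]{palu}.

\begin{lem}\label{l:rank}
Equation \eqref{e:compatible} fails if and only if there are
$Z,Z'\in\{N,N[1]\}$ with $h_Z\neq0$ and $h'_{Z'}\neq0$.
\end{lem}

\begin{proof}
In the exact sequence
\[
\Hom(N,M[-1])\to\Hom(N,M^{\ast})\to\Hom(N,B)\to\Hom(N,M)
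\to\Hom(N,M^{\ast}[1]),
\]
the last map is $h_N$, and the first is $h_{N[1]}$ up to shift and sign. Hence
\[
\langle N,M\rangle+\langle N,M^{\ast}\rangle-\langle N,B\rangle
=\rank h_N+\rank h_{N[1]}.
\]
The same formula holds with $B'$ and $h'$ in place of $B$ and $h$. So
\eqref{e:compatible} fails exactly when both sums of ranks are positive.
\end{proof}

\begin{lem}\label{l:duality}
If $h'_Z\neq0$, then $h$ factors through $Z[1]$. If $h_Z\neq0$, then $h'$
factors through $Z[1]$.
\end{lem}

\begin{proof}
Let $u\colon Z\to M^{\ast}$ satisfy $h'u\neq0$. Then the map
$\Ext^1(M^{\ast},M)\to\Ext^1(Z,M)$ induced by $u$ is non-zero. By
\eqref{e:cy}, so is the map $\Ext^1(M,Z)\to\Ext^1(M,M^{\ast})$ induced by $u$.
Its target is one-dimensional, so its image contains $h$. Thus
$h=u[1]\circ w$ for some $w\colon M\to Z[1]$. The second statement is
symmetric.
\end{proof}

\begin{prop}\label{p:sufficient}
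If $\End(N)\simeq k$, then $N$ is exchange compatible.
\end{prop}

\begin{proof}
Suppose that \eqref{e:compatible} fails for $(M,M^{\ast})$, and take $Z,Z'$ as
in Lemma~\ref{l:rank}. There is a map $Z\to M$ whose composition with $h$ is
non-zero, and $h$ factors through $Z'[1]$ by Lemma~\ref{l:duality}. This and
the symmetric argument give non-zero compositions
\[
Z\to M\to Z'[1]\qquad\text{and}\qquad Z'\to M^{\ast}\to Z[1].
\]
Since $N$ is exceptional, $Z\neq Z'$. So $\{Z,Z'\}=\{N,N[1]\}$, and one of the
two compositions is a non-zero endomorphism of $N[1]$. It is invertible,
because $\End(N[1])\simeq k$. Thus $N[1]$ is a summand of $M$ or of
$M^{\ast}$, and hence is isomorphic to one of them.
\end{proof}

The converse was shown in \cite[2.4]{bmr} using Bongartz complements. We
instead follow an endomorphism along a sequence of exchanges.

\begin{prop}\label{p:necessary}
If $N$ is exchange compatible, then $\End(N)\simeq k$.
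\end{prop}

\begin{proof}
Suppose that $\End(N)\not\simeq k$. The algebra $\End(N[1])$ is local and $k$
is algebraically closed, so $N[1]$ has a nilpotent endomorphism
$\epsilon\neq0$. Let $V$ be a cluster-tilting object having $N$ as a summand.
Then $\epsilon$ factors through $\add V[1]$, but not through $\add V$, since
$\Hom(V,N[1])=0$. A sequence of exchanges from $V[1]$ to $V$ therefore has a
step such that $\epsilon$ factors through $\add(\U\amalg M)$ but not through
$\add(\U\amalg M^{\ast})$.

Clearly $M^{\ast}\not\simeq N[1]$. If $M\simeq N[1]$, then $\epsilon$, being
nilpotent, acts as zero on the one-dimensional space $\Ext^1(M,M^{\ast})$.
Then $h\epsilon=0$, and $\epsilon$ factors through $B\in\add\U$, which is
impossible. So $M\not\simeq N[1]$.

Now $\epsilon$ is a sum of a map factoring through $\add\U$ and of
compositions
\[
N[1]\xrightarrow{u}M\xrightarrow{v}N[1].
\]
We can choose one of these compositions which does not factor through
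$\add\U$. Then $u$ does not factor through $B\to M$, so $hu\neq0$ and
$h_{N[1]}\neq0$. Also $v$ does not factor through $M\to B'$, so
$v\circ h'[-1]\neq0$. Hence the map $\Ext^1(M,N)\to\Ext^1(M^{\ast}[-1],N)$
induced by $h'[-1]$ is non-zero. By \eqref{e:cy} its dual is $h'_N$, so
$h'_N\neq0$. By Lemma~\ref{l:rank}, $N$ is not exchange compatible.
\end{proof}

\section{Exponents in the denominators}\label{s:exponents}

In this section we prove Theorem~\ref{t:main}, by comparing two recursions.
The first is well known; see \cite[\S7]{fz4} and, for the positivity
condition, \cite{bmrt,ck}. We extend $d_i$ additively to products of cluster
variables.

\begin{lem}\label{l:tropical}
The numerator in the reduced form of any cluster variable satisfies the
positivity condition. For each $i$ and each exchange pair,
\[
d_i(x_M)+d_i(x_{M^{\ast}})=\max(d_i(x_B),d_i(x_{B'})).
\]
\end{lem}

\begin{proof}
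Fix $i$, and let $G$ be the multiplicative group of quotients $p/q$, where
$p,q\in\mathbb Z[y_1,\dots,y_n]$ are both positive at $e_i$. It contains $y_j$
for $j\neq i$. Such $p,q$ are not divisible by $y_i$, so for $g\in G$ the
order of the pole of $y_i^{-d}g$ along $y_i=0$ is $d$.

If $g,g'\in G$ and $m\geq0$, then $g+y_i^mg'\in G$. So the set of elements
$y_i^{-d}g$, with $d\in\mathbb Z$ and $g\in G$, is closed under sums, and the
order of the pole of a sum is the larger of the two orders. This set is also a
multiplicative group containing all the $y_j$. By \eqref{e:relation} and
Theorem~\ref{t:exchange}(c), it contains every cluster variable $x$. The order
of the pole of $x$ is $d_i(x)$, so the formula follows from
\eqref{e:relation}. Finally, the numerator $f=x\prod_jy_j^{d_j(x)}$ lies in
$G$, whence $f(e_i)>0$.
\end{proof}

For an exceptional indecomposable object $N$ and any object $Y$, we follow
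\cite{dupont} in setting
\[
\delta_N(Y)=\langle N,Y\rangle
-(\text{the multiplicity of $N[1]$ as a summand of $Y$}).
\]
This function is additive on direct sums.

\begin{lem}\label{l:delta}
The object $N$ is exchange compatible if and only if
\begin{equation}\label{e:delta}
\delta_N(M)+\delta_N(M^{\ast})=\max(\delta_N(B),\delta_N(B'))
\end{equation}
for all exchange pairs.
\end{lem}

\begin{proof}
If $N[1]$ is not a summand of $\U\amalg M\amalg M^{\ast}$, then
\eqref{e:delta} is the same as \eqref{e:compatible}. In the other cases we use
that $\Hom(N,Y)\simeq\Ext^1(N[1],Y)$.

Suppose that $N[1]$ is a summand of $\U$. Then $\Hom(N,-)$ vanishes on
$M,M^{\ast},B$ and $B'$, so \eqref{e:compatible} holds. Both sides of
\eqref{e:delta} are zero too, since $N[1]$ is not a summand of both $B$ and
$B'$.

Suppose that $N[1]\simeq M$. Then $\delta_N(M)=-1$, $\delta_N(M^{\ast})=1$ and
$\delta_N(B)=\delta_N(B')=0$. So \eqref{e:delta} holds, while exchange
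compatibility imposes no condition. The case $N[1]\simeq M^{\ast}$ is
symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Fix $i$, and consider the two functions $M\mapsto d_i(x_M)$ and
$M\mapsto\delta_{T_i}(M)$ on exceptional indecomposable objects. Both take the
value $-1$ at $\tau T_i$, and $0$ at $\tau T_j$ for $j\neq i$. Statement (b)
says that they are equal.

The first function satisfies the recursion \eqref{e:delta}, by
Lemma~\ref{l:tropical}. This recursion determines the value at $M^{\ast}$ from
the values at the summands of $\U\amalg M$. Hence, by
Theorem~\ref{t:exchange}(c), the two functions are equal if and only if
$\delta_{T_i}$ also satisfies \eqref{e:delta}. By Lemma~\ref{l:delta} and
Propositions~\ref{p:sufficient} and~\ref{p:necessary}, this is equivalent to
(a).

A polynomial satisfying the positivity condition is not divisible by any
$y_i$. Together with Lemma~\ref{l:tropical}, this shows that $x_M$ has a
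$T$-denominator if and only if $d_i(x_M)=\delta_{T_i}(M)$ for all $i$. The
last assertion follows.
\end{proof}

\section{Endomorphism algebras of exceptional objects}\label{s:end}

It remains to decide when $\End(N)\simeq k$ in the situations of
Corollary~\ref{c:main}. For an indecomposable $H$-module $N$,
\cite[1.5]{bmrrt} and Serre duality in $\D$ give an isomorphism of vector
spaces
\begin{equation}\label{e:end}
\End(N)\simeq\End_H(N)\amalg D\Hom_{\D}(N,\tau^2N).
\end{equation}
We use the usual description of tubes as serial categories \cite{ringel1}. The
following computations are standard, and also occur in \cite{bmr}.

\begin{lem}\label{l:end}
Let $N$ be an exceptional indecomposable object of $\C$.
\begin{itemize}
\item[(a)] If $N$ is not a regular module, then $\End(N)\simeq k$.
\item[(b)] If $H$ is tame and $N$ has quasilength $l$ in a tube of rank $r$,
then $\End(N)\simeq k$ if and only if $l\neq r-1$.
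\end{itemize}
\end{lem}

\begin{proof}
(a) After applying a power of the autoequivalence $\tau$ of $\C$, we may
assume that $N$ is a projective module. In $\D$, the object $\tau^2N$ is then
a negative shift of a module. So \eqref{e:end} gives
$\End(N)\simeq\End_H(N)\simeq k$.

(b) As $N$ is exceptional, $1\leq l\leq r-1$. Read from the top, the regular
composition factors of $N$ are $S,\tau S,\dots,\tau^{l-1}S$ for some
quasisimple module $S$. They are pairwise non-isomorphic, so
$\End_H(N)\simeq k$. The non-zero regular quotients of $N$ are precisely the
indecomposable modules in the tube with regular top $S$ and quasilength at
most $l$. Hence $\Hom_H(N,\tau^2N)\neq0$ if and only if $S$ is among the
regular composition factors $\tau^2S,\dots,\tau^{l+1}S$ of $\tau^2N$. Since
$2\leq l+1\leq r$, this happens if and only if $l+1=r$. Now apply
\eqref{e:end}.
\end{proof}

For part (c) of the corollary we need two classical facts, for $Q$ not Dynkin.
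First, an exceptional indecomposable regular module has quasilength at most
$n-2$. Second, such a module exists if $n\geq3$. For both facts in the tame
case see \cite{ringel1}; for the wild case see \cite[2.6]{hoshino} and
\cite{ringel2}, respectively.

\begin{proof}[Proof of Corollary~\ref{c:main}]
Parts (a) and (b) are immediate from Theorem~\ref{t:main} and
Lemma~\ref{l:end}. If $Q$ is Dynkin or $n=2$, there is no exceptional
indecomposable regular module, so (a) applies to every $T$.

Otherwise, choose an exceptional indecomposable regular module $N$ of largest
possible quasilength $l$. We claim that $\End(N)\not\simeq k$. If not, then
$\Ext^1(N,\tau N)\simeq D\End(N)$ is one-dimensional, so $(N,\tau N)$ is an
exchange pair by Theorem~\ref{t:exchange}(b). The almost split sequence
$0\to\tau N\to E\to N\to0$ induces a non-split triangle in $\C$, which must be
isomorphic to the exchange triangle $\tau N\to B\to N\to{}$. So $E\simeq B$ is
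exceptional. But $E$ has a summand of quasilength $l+1$, contradicting the
choice of $N$.

Now take a cluster-tilting object $T$ with $N$ as a summand. By
Theorem~\ref{t:main}, some cluster variable has no $T$-denominator.
\end{proof}

\section{An example}

We end with a case to which Theorem~\ref{t:main} applies, but parts (a) and
(b) of Corollary~\ref{c:main} do not.

\begin{example}
Let $Q$ be the wild quiver
\[
1\rightrightarrows2\to3\to4\rightrightarrows5,
\]
and identify modules with representations of $Q$. Write $S_j$ and $P_j$ for
the simple and the indecomposable projective module at $j$. Applying the
Nakayama functor to the resolutions $0\to P_{j+1}\to P_j\to S_j\to0$ for
$j=2,3$, we find that $\tau S_2\simeq S_3$ and $\tau S_3\simeq S_4$.

An indecomposable module of dimension vector $(1,1,0,0,0)$ or $(0,0,0,1,1)$
has self-extensions, and so is regular. The module $S_2$ is a submodule of one
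of the first kind, so it is not preinjective. The module $S_4$ is a quotient
of one of the second kind, so it is not preprojective. Hence $S_2,S_3,S_4$ are
regular. Since $\Hom_H(S_2,\tau^2S_2)\simeq\Hom_H(S_2,S_4)=0$, formula
\eqref{e:end} gives $\End(S_3)\simeq\End(S_2)\simeq k$.

We have $\Ext^1(P_j[1],S_3)\simeq\Hom_H(P_j,S_3)=0$ for $j\neq3$, so
\[
T=P_1[1]\amalg P_2[1]\amalg S_3\amalg P_4[1]\amalg P_5[1]
\]
is a cluster-tilting object with a regular summand. By the above and
Lemma~\ref{l:end}(a), each of its indecomposable summands has endomorphism
algebra $k$. Therefore all cluster variables have a $T$-denominator.
\end{example}

\end{document}
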